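\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ew}{\lambda}
\newcommand{\nf}{{\mathcal N}}
\newcommand{\ttt}{{\mathcal T}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\last}{{\mathsf{last}}}
\newcommand{\tl}{{\mathsf{tl}}}
\newcommand{\mS}{{\mathsf S}}
\newcommand{\mI}{{\mathsf I}}
\newcommand{\mW}{{\mathsf W}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}\par\nopagebreak}

\begin{document}

\title[Homology and direct factors of autostackable groups]
{Homology and direct factors of autostackable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a right-angled Artin group $U$ such that, for every group $G$,
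the product $G \times U$ is autostackable if and only if $G$ is finitely
presented and has solvable word problem. The same holds with $U$ replaced
by an acyclic group that has a finite classifying space. Autostackable
groups therefore realize the homology, the finiteness types and the Dehn
function of every finitely presented group with solvable word problem.
In particular, for each $n \ge 2$ there is an autostackable group of type
$F_n$ that is not of type $FP_{n+1}$. It also follows that a finitely
generated group has solvable word problem if and only if it embeds in an
autostackable group, and that autostackability does not pass to direct
factors.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Brittenham, Hermiller and Holt~\cite{BHH} introduced autostackable groups
as a class in which finite state automata solve the word problem. The
class contains the groups with a finite complete rewriting system and the
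groups that are automatic with respect to prefix-closed unique normal
forms. Every autostackable group is finitely presented and has solvable
word problem. We show that, up to one fixed direct factor, these are the
only restrictions.

To state the definition, let $G$ be a group with a finite inverse-closed
generating set $A$, and write $e_{g,a}$ for the directed edge of the Cayley
graph from $g$ to $ga$. Let $\nf=\{y_g \mid g \in G\} \subseteq A^*$ be a
prefix-closed set of normal forms, that is, a prefix-closed language with
exactly one word $y_g$ for each element $g$. It determines a maximal tree
$\ttt$, and $e_{g,a}$ lies in $\ttt$ exactly when $y_ga \in \nf$ or $y_g$
ends in $a^{-1}$. A {\em bounded flow function} assigns to each directed
edge $e$ a directed path $\Phi(e)$, of uniformly bounded length, so that:
\begin{itemize}
\item[(F1)] $\Phi(e)$ starts and ends where $e$ does.
\item[(F2d)] $\Phi(e)=e$ for every edge $e$ in $\ttt$.
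\item[(F2r)] There is no infinite sequence $e_1,e_2,\ldots$ of directed
edges outside $\ttt$ in which each $e_{i+1}$ occurs in $\Phi(e_i)$.
\end{itemize}
The {\em stacking map} $\phi:\nf \times A \to A^*$ sends $(y_g,a)$ to the
label of $\Phi(e_{g,a})$.

\begin{definition}[\cite{BHH}]
A group is {\em stackable} if it has a bounded flow function over some
finite generating set. It is {\em autostackable} if this function can be
chosen so that the graph of $\phi$ is a synchronously regular language.
\end{definition}

The two families that motivated this definition consist of groups of type
$FP_\infty$. Brittenham, Hermiller and Johnson~\cite{BHJ} showed that
autostackability allows more, by proving that the non-$FP_3$ group of
Stallings~\cite{Stallings} is autostackable. Hermiller and
Mart\'inez-P\'erez~\cite{HM} added metabelian examples that are not of
type $FP_3$, and an example with nonelementary Dehn function. The class
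also contains Thompson's group $F$~\cite{CGHJS} and the fundamental groups
of compact 3-manifolds~\cite{BHS,GL}. In the other direction,
Bodart~\cite{Bodart} found a finitely presented group with solvable word
problem that has no regular set of normal forms, and so is not
autostackable. Our main result shows that this obstruction, and every
other one, is removed by a direct factor that does not depend on the group.

\smallskip

\noindent{\bf Theorem~\ref{thm:main}.} {\em
There are a right-angled Artin group $U$, and an acyclic group $V$ with a
finite classifying space, such that the following are equivalent for every
group $G$.
\begin{enumerate}
\item $G$ is finitely presented and has solvable word problem.
\item $G \times U$ is autostackable.
\item $G \times V$ is autostackable.
\end{enumerate}}

\smallskip

Section~\ref{sec:notation} collects notation, the closure results that we
quote, and a lemma on counter programs.

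In Section~\ref{sec:nf} we give a right-angled Artin group $U_0$ on seven
generators such that $G \times U_0$ has regular prefix-closed normal forms
for every finitely generated group $G$ with solvable word problem
(Theorem~\ref{thm:nf}). The proof encodes a machine in an action of $U_0$.
The encoding by piecewise affine maps of integers follows
Minsky~\cite{Minsky} and Conway~\cite{Conway}, and is related to the
modular machines of Aanderaa and Cohen~\cite{AC}. We make the machine
invertible by walking around its tree of configurations, an idea of Lange,
McKenzie and Tapp~\cite{LMT}.

In Section~\ref{sec:flow} we prove that if a finitely presented group $H$
has regular prefix-closed normal forms, then
$H \times F_2 \times F_2 \times \Z^3$ is autostackable
(Theorem~\ref{thm:flow}). Here the flow function itself runs a program,
using the extra factors as memory. One ingredient is Mihailova's fiber
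product~\cite{Mihailova}, which was used in~\cite{HM} to build a stackable
group with unsolvable word problem.

Section~\ref{sec:homology} combines these results, with
$U=U_0 \times F_2 \times F_2 \times \Z^3$, and derives the following
strengthening of the theorem of~\cite{BHJ}.

\smallskip

\noindent{\bf Corollary~\ref{cor:homology}.} {\em
Every finitely presented group with solvable word problem is a direct
factor of an autostackable group that has the same integral homology and
satisfies the same conditions $F_n$ and $FP_n$. In particular, for each
$n \ge 2$ there is an autostackable group of type $F_n$ that is not of type
$FP_{n+1}$.}

\smallskip

\noindent In the same section we identify the finitely generated
subgroups, the direct factors and the Dehn functions of autostackable
groups.


\section{Notation and background}\label{sec:notation}

Generating sets are finite and inverse-closed, and consist of distinct
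nontrivial group elements. We write $\N=\{0,1,2,\ldots\}$, and $\ew$ is the
empty word. The last letter of a word $w$ is $\last(w)$, with
$\last(\ew)=\ew$. For a letter $x$, the language of all powers of $x$ and
of $x^{-1}$ is denoted $x^\Z$. Groups act on sets on the right.

\subsection{Formal language theory}\label{subsec:language}

We use the standard closure properties of regular languages without
comment; they are summarized in~\cite[Section~2.1]{BHJ}, along with the
definition of synchronous regularity. A product of regular languages is
synchronously regular~\cite[Lemma~2.2]{BHJ}. Thus the graph of the stacking
map $\phi$ of a bounded flow function is synchronously regular provided
that $\{y \in \nf \mid \phi(y,a)=w\}$ is regular for each letter $a$ and
each word $w$.

When constructing normal forms we may use any finite alphabet with a map
to the group. Indeed, if a regular prefix-closed language maps bijectively
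onto the group, then no letter occurring in it maps to $1$. Replacing each
letter by its image, and adding inverses to the alphabet, gives regular
prefix-closed normal forms over a generating set in the sense above.

\subsection{Closure properties}\label{subsec:closure}

We need two results of Brittenham, Hermiller and Johnson. First, a group
with an autostackable [respectively, stackable] subgroup of finite index is
autostackable [respectively, stackable]~\cite[Theorem~3.4]{BHJ}. Second,
suppose that the vertex groups of a graph product have regular
prefix-closed normal forms. Then the graph product has regular
prefix-closed normal forms, obtained by choosing a reduced syllable
expression for each element and writing every syllable in normal
form~\cite[Lemma~3.1 and the proof of Theorem~3.2]{BHJ}.

Let $E$ be a subgroup of a finitely generated group $J$. The pair $(J,E)$
is {\em strongly prefix-closed coset automatic} if, over some generating
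set, there is a regular prefix-closed language $T$ with exactly one word in
each right coset of $E$, and a constant $k$, with the following property.
If $v,w \in T$ and $g \in E$ satisfy $d(v,gw) \le 1$ in the word metric,
then $d(v(i),g\,w(i)) \le k$ for all $i$, where $v(i)$ is the prefix of $v$
of length $\min\{i,|v|\}$. Brittenham, Hermiller and
Susse~\cite[Theorem~5.1]{BHS} proved that in this situation $J$ is
autostackable whenever $E$ is.

\begin{lemma}\label{lem:enlarge}
Let $E$ be a quasiconvex subgroup of a hyperbolic group $J$. Then over any
generating set of $J$ there is a regular prefix-closed right transversal
for $E$. If $K$ is a group such that $K \times E$ is autostackable, then
$K \times J$ is autostackable.
\end{lemma}

\begin{proof}
That $(J,E)$ is strongly prefix-closed coset automatic is due to
Redfern~\cite{Redfern}; we recall the reason. Let $T$ consist of the
shortlex least words of the right cosets, a prefix-closed set. If
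$d(v,gw) \le 1$ as above, then $1$ and $g$ are points of $E$ nearest to $v$
and $gw$ respectively. Nearest point projection to a quasiconvex set is
coarsely Lipschitz, so $d(1,g)$ is bounded and the two geodesics fellow
travel, say with constant $k$. For the shortlex transversal this property
implies regularity~\cite[Theorem~2.1]{HH}.

Over the union of generating sets for $K$ and $J$, the same language $T$
shows that $(K \times J,K \times E)$ is strongly prefix-closed coset
automatic, with constant $k+1$. Now apply~\cite[Theorem~5.1]{BHS}.
\end{proof}

\subsection{Counter programs}\label{subsec:counter}

A {\em counter program} has finitely many states and finitely many
counters, which take values in $\N$. One state is the {\em entry}, and
some states are {\em exits}. Each state that is not an exit carries an
instruction of one of two kinds: add $1$ to a specified counter and go to
state $q'$; or, if a specified counter is positive, subtract $1$ from it
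and go to $q'$, and otherwise go to $q''$. The program is {\em universally
halting} if it reaches an exit when started in any state, with any values
in the counters. Machines of this kind go back to Davis~\cite{Davis}; see
also~\cite{KMS}. We include a proof of the version that we use.

\begin{lemma}\label{lem:halting}
Let $\Omega$ be a finite set and let $f:\N \to \N \times \Omega$ be
computable. There is a universally halting counter program, with exits
indexed by $\Omega$, that has the following property. If $f(n)=(n',o)$ and
the program is started at its entry with $n$ in counter $1$ and arbitrary
values in the other counters, then it reaches the exit $o$ with $n'$ in
counter $1$.
\end{lemma}

\begin{proof}
Take $\Omega=\{0,\ldots,r-1\}$ and fix a Turing machine that computes $f$.
Define $t(n,y):=1+rn'+o$ if this machine halts on input $n$ within $y$
steps, and $t(n,y):=0$ otherwise. The function $t$ is primitive recursive.
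By~\cite{MR} it is computed by a loop program, that is, a program built
from assignments $x:=0$, $x:=x+1$ and $x:=x'$ using concatenation and the
construct ``repeat $x$ times''. We may assume that this program leaves $n$
and $y$ unchanged and begins by clearing its other variables.

Translate it into a counter program. Each assignment requires only
finitely many successive loops, each of which empties a counter. Each
``repeat'' receives a private counter, which is loaded on entry, decreased
once per pass, and not otherwise altered. By induction on the structure of
the loop program, the translation is universally halting.

The required program repeats the instructions $y:=y+1$, $z:=t(n,y)$ until
$z>0$. It then clears counter $1$, divides $z-1$ by $r$ in a loop that
empties $z$, places the quotient in counter $1$, and exits according to
the remainder. From any configuration it either exits or arrives at the
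top of the main loop. From then on $n$ is fixed, $y$ increases, and $t$ is
computed correctly, so the program exits with the values $f(n)$.
\end{proof}

Using a computable bijection between $\N$ and the words over a finite
alphabet, we allow counter $1$ to hold a word. By Lemma~\ref{lem:halting},
any computable operation on that word, with a finite branching on the
outcome, can be done by a universally halting subprogram. All counter
operations in the programs below are implemented in this way.


\section{Regular normal forms for direct products}\label{sec:nf}

\subsection{The group $U_0$}

Let $\Lambda$ be the graph with vertices $a$, $b_1$, $b_2$, $c_1$, $c_2$,
$d_0$, $d_1$ and the following edges. The vertices $b_1,b_2,c_1,c_2$ are
pairwise adjacent, $a$ is adjacent to $b_1$ and $b_2$, and each of
$d_0,d_1$ is adjacent to $c_1$ and $c_2$. Let $U_0$ be the right-angled
Artin group on $\Lambda$. With $B:=\langle b_1,b_2\rangle$ and
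$C:=\langle c_1,c_2 \rangle$, both isomorphic to $\Z^2$, we have
\begin{equation}\label{eq:split}
U_0=(\langle a \rangle \times B) *_B (B \times C) *_C
(C \times \langle d_0,d_1 \rangle).
\end{equation}

\begin{lemma}\label{lem:stab}
Suppose that $U_0$ acts transitively on a set, and that each of $B$ and $C$
acts freely with finitely many orbits. Then the stabilizer $K$ of a point
has regular prefix-closed normal forms.
\end{lemma}

\begin{proof}
Consider the action of $K$ on the Bass--Serre tree of~\eqref{eq:split}. Its
edge stabilizers are trivial, since $B$ and $C$ act freely on the set.
There are finitely many orbits of edges, since $K\backslash U_0/B$ and
$K \backslash U_0/C$ are finite. So $K$ is a free product of a finitely
generated free group and finitely many vertex stabilizers.

Each of the three factors in~\eqref{eq:split} has the form $D \times E$,
where $E \in \{B,C\}$ and $D$ is $\Z$, $\Z^2$ or $F_2$. A vertex stabilizer
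is isomorphic to the stabilizer $S$ of a point of the set in such a factor.
The hypotheses on $E$ show that $S \cap E=1$ and that $SE$ has finite index
in $D \times E$. Hence $S$ is isomorphic to a finite index subgroup of $D$.
Thus $K$ is a free product of finitely many copies of $\Z$ and $\Z^2$, and
the result on graph products in Section~\ref{subsec:closure} applies.
\end{proof}

\subsection{Construction of the normal forms}

Each element of $G$ is represented by infinitely many words, and a finite
automaton cannot in general select one of them. We therefore use all of
them, and arrange that different words for the same element lead to
different cosets in $U_0$.

\begin{theorem}\label{thm:nf}
If $G$ is a finitely generated group with solvable word problem, then
$G \times U_0$ has regular prefix-closed normal forms.
\end{theorem}

\begin{proof}
Choose $m \ge 3$ and a surjective monoid homomorphism $\pi:\Sigma^* \to G$,
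where $\Sigma:=\{1,\ldots,m-2\}$. Let $\nu(w)$ be the number of words that
precede $w$ in the shortlex order and have the same image in $G$. Then
$\nu$ is computable. Every fiber of $\pi$ is infinite, and so
\begin{equation}\label{eq:bij}
(\pi,\nu):\Sigma^* \to G \times \N \quad\text{is a bijection.}
\end{equation}

\step{Step 1: A machine.}

Consider a machine with a finite set $Q$ of states, counters $1,\ldots,k$,
and a stack holding a word over $\Sigma$. Besides the counter instructions,
it can test whether the stack is empty, and if it is not, remove the last
letter and branch on that letter. From a state $q_0$ it runs this program.
\begin{quote}
Put $\ew$ in counter $1$. While the stack is nonempty, remove its last
letter and attach that letter to the front of the word in counter $1$.
Replace the word $w$ in counter $1$ by the number $\nu(w)$. Go to the state
$q_\infty$.
\end{quote}
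Once in $q_\infty$ the machine remains there. At each further step it
removes a letter from the stack, if there is one, and subtracts $1$ from
each positive counter among $2,\ldots,k$. Finally, we add a counter $0$,
the {\em clock}, which increases by $1$ at every step in every state.

Let $\mu$ be the next step map on the set
$Q \times \Sigma^* \times \N^{k+1}$ of configurations. Since the
subprograms are universally halting, the iterates of any configuration
eventually have the form $(q_\infty,\ew,t,n,0,\ldots,0)$, with $n$ constant
and the clock $t$ increasing. Call $n$ the {\em value} of the
configuration. The value of $(q_0,w,0,\ldots,0)$ is $\nu(w)$.

Say that $\omega'$ is an {\em ancestor} of $\omega$ if
$\mu^j(\omega')=\omega$ for some $j \ge 0$. Two configurations have the same
value if and only if they are ancestors of a common configuration. The map
$\mu$ is finite-to-one and increases the clock, so each configuration has
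finitely many ancestors, and there are no periodic points.

\step{Step 2: Encoding by pairs of integers.}

Let $R_1$ be the set of integers congruent to $0$ or $-1$ modulo $m$. For
$x_0 \in R_1$ define $x_0*\ew:=x_0$ and $x_0*(we):=m(x_0*w)+e$, where
$w \in \Sigma^*$ and $e \in \Sigma$. Iterating
$x \mapsto \lfloor x/m \rfloor$ takes every integer to $0$ or $-1$, so $*$
is a bijection $R_1 \times \Sigma^* \to \Z$. Choose distinct odd primes
$p_0,\ldots,p_k$ with product $p$, and let $R_2$ be the set of integers
prime to $2p$. Each odd integer is uniquely of the form
$y_0p_0^{n_0}\cdots p_k^{n_k}$ with $y_0 \in R_2$. This identifies
\[
\cd:=Q \times \Z \times (1+2\Z) \quad\text{with}\quad
R_1 \times R_2 \times (Q \times \Sigma^* \times \N^{k+1}).
\]
Let $\mu$ act on $\cd$, leaving the coordinates $x_0$ and $y_0$ unchanged.
The {\em class} of a point of $\cd$ is the triple $(x_0,y_0,n)$, where $n$
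is the value of its configuration. There are infinitely many points of each
class, and two points have the same class if and only if they are ancestors
of a common point.

A {\em box} with {\em moduli} $M_1,M_2 \ge 1$ is a subset of $\cd$ of the
form $\{q\} \times (r_1+M_1\Z) \times (r_2+M_2\Z)$. A {\em box map} is a
bijection between two boxes of the form
\[
(q,\ r_1+M_1j_1,\ r_2+M_2j_2) \mapsto (q',\ r_1'+M_1'j_1,\ r_2'+M_2'j_2).
\]
Partition $\cd$ into finitely many boxes $D_i$, $i \in I$, with moduli $m$
and $2p$, where the index set $I$ is disjoint from $\Sigma$. The state, the
last letter of the stack and the set of vanishing counters are constant on
$D_i$. So on $D_i$ the map $\mu$ either fixes the first integer $x$ or
replaces it by $(x-e)/m$ for a fixed $e$, and it multiplies the second
integer by a fixed positive rational number whose denominator divides $p$.
Hence $\mu$ restricts to a box map $\mu_i:D_i \to D_i'$.

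For each $e \in \Sigma$ we also set $D_e:=\{q_0\} \times \Z \times (1+2\Z)$
and define a box map $\mu_e:D_e \to D_e'$ by
$\mu_e(q_0,x,y):=(q_0,mx+e,y)$. The images $D_e'$ are pairwise disjoint.

\step{Step 3: An action of $U_0$.}

Introduce labels $i^+$ and $i^-$ for $i \in I \cup \Sigma$, and let $X$ be
the union of the {\em pieces}
\[
D_i \times \{i^+\} \quad\text{and}\quad D_i' \times \{i^-\}
\qquad (i \in I \cup \Sigma).
\]
An element of $X$ with first coordinate $\omega$ is a {\em dart at}
$\omega$. For each $\omega \in \cd$ there is exactly one dart
$(\omega,i^+)$ with $i \in I$, which we denote by $\omega^\circ$. Order the
labels by listing first the $i^+$ with $i \in I$, then
$1^+,\ldots,(m-2)^+$, then the $i^-$ with $i \in I$, and last the $e^-$ with
$e \in \Sigma$. This orders the darts at each point $\omega$, with
$\omega^\circ$ first. Let $M$ be a common multiple of the moduli of all the
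boxes $D_i$ and $D_i'$. The generators of $U_0$ act on $X$ as follows.
\begin{itemize}
\item $a$ sends each dart to the next dart at the same point, and the last
one to the first.
\item $b_1$ and $b_2$ translate the pair of integers by $(M,0)$ and
$(0,M)$.
\item On a piece whose box has moduli $M_1,M_2$, the generators $c_1$ and
$c_2$ translate the pair of integers by $(M_1,0)$ and $(0,M_2)$.
\item $d_0$ interchanges $(\omega,i^+)$ and $(\mu_i(\omega),i^-)$ for all
$i \in I$ and $\omega \in D_i$, and fixes the other darts. The generator
$d_1$ is defined in the same way with $\Sigma$ in place of $I$.
\end{itemize}
The four elements $b_j,c_j$ preserve each piece and act on it by
translations, so they commute. The set of labels present at a point is
unchanged by the translations $b_j$, so $a$ commutes with them. Each
$\mu_i$ is a box map, so $d_0$ and $d_1$ commute with the $c_j$. We
therefore have an action of $U_0$. Both $B$ and $C$ act freely, with
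finitely many orbits.

\step{Step 4: The orbits of $\tau:=d_0a$.}

We claim that $\langle \tau \rangle$ acts simply transitively on the set of
darts at points of any given class. This set is infinite and is preserved
by $a$ and $d_0$, so it suffices to prove transitivity. Let $X_\omega$ be
the finite set of darts at ancestors of $\omega$. We show, by induction on
the number of ancestors, that $X_\omega$ is a string of consecutive
elements of a $\tau$-orbit that begins with $\omega^\circ a$ and ends with
$\omega^\circ$.

Let $\xi \ne \omega^\circ$ be a dart at $\omega$. If $d_0$ fixes $\xi$, then
$\xi\tau=\xi a$. Otherwise $\xi d_0=\theta^\circ$ for a point $\theta$ with
$\mu(\theta)=\omega$, and each such point arises from exactly one $\xi$. In
this case $\xi\tau=\theta^\circ a$. By induction the orbit then runs through
$X_\theta$ and arrives at $\theta^\circ$, after which it moves to
$\theta^\circ\tau=\xi a$. Taking $\xi=\omega^\circ a,\omega^\circ a^2,\ldots$
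in turn, until $\omega^\circ$ is reached, completes the induction. Any two
darts at points of the same class lie in a common set $X_\omega$, and the
claim follows.

\step{Step 5: The normal forms.}

For $e \in \Sigma$ put $u_e:=a^ed_1a$, and extend this to a monoid
homomorphism $w \mapsto u_w$ from $\Sigma^*$ to $U_0$. If $\omega \in D_e$,
then $\omega^\circ a^e=(\omega,e^+)$, and $d_1$ sends this dart to the last
dart at $\mu_e(\omega)$. Thus $\omega^\circ u_e=\mu_e(\omega)^\circ$. Let
\[
S:=\{(q_0,x_0,y_0)^\circ \mid x_0 \in R_1,\ y_0 \in R_2\},
\]
a $B$-invariant subset of $X$. The element $u_w$ carries
$(q_0,x_0,y_0)^\circ$ to $(q_0,x_0*w,y_0)^\circ$, which is a dart at a point
of class $(x_0,y_0,\nu(w))$. From~\eqref{eq:bij} and Step~4 we obtain:
\begin{itemize}
\item[($*$)] For each $g \in G$ and $\xi \in X$ there is a unique triple
$(\xi',w,\ell) \in S \times \Sigma^* \times \Z$ such that $\pi(w)=g$ and
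$\xi=\xi'u_w\tau^\ell$.
\end{itemize}

Fix $\xi_0 \in S$ and let $K$ be its stabilizer in $U_0$. By
Lemma~\ref{lem:stab}, applied to the orbit $\xi_0U_0$, the group $K$ has a
regular prefix-closed set $\nf_K$ of normal forms. The set
$S \cap \xi_0U_0$ is the disjoint union of free orbits $\xi_0fB$, where $f$
ranges over a finite set $\{1,f_1,\ldots,f_r\} \subseteq U_0$. Given
$(g,u) \in G \times U_0$, apply ($*$) to $g$ and $\xi=\xi_0u$; the resulting
dart $\xi'$ lies in $S \cap \xi_0U_0$. It follows that there are unique
$\kappa \in K$, $f \in \{1,f_1,\ldots,f_r\}$, $j_1,j_2,\ell \in \Z$ and
$w \in \Sigma^*$ with
\[
(g,u)=(1,\ \kappa f b_1^{j_1}b_2^{j_2})\ (\pi(w),u_w)\ (1,\tau^\ell).
\]
Regard $\tau$, each $f_i$, and each pair $(\pi(e),u_e)$ as a single letter.
Then
\[
\nf_K\ \{\ew,f_1,\ldots,f_r\}\ b_1^\Z\ b_2^\Z\
\{(\pi(e),u_e) \mid e \in \Sigma\}^*\ \tau^\Z
\]
is a regular prefix-closed language that maps bijectively onto
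$G \times U_0$.
\end{proof}


\section{From normal forms to flow functions}\label{sec:flow}

In this section $H$ is an infinite finitely presented group with generating
set $A$, and $\nf=\{y_h \mid h \in H\}$ is a prefix-closed set of normal
forms with maximal tree $\ttt_H$. Let $\pi:F \to H$ be a homomorphism from
a free group that maps a basis bijectively onto $A$. Let $Z$ consist of the
basis elements and their inverses; we identify elements of $F$ with reduced
words over $Z$. Fix a finite inverse-closed set $R \subseteq F$ whose
normal closure is $\ker \pi$.

\subsection{Positions and moves}

A {\em position} is a triple $(h,u,v) \in H \times F \times F$, and it is
{\em final} if $u=v=1$. It may be pictured as the path that starts at $h$
and is labeled by $uv^{-1}$. There are three kinds of {\em move}:
\[
\begin{array}{lll}
\mS_z: & (h,u,v) \mapsto (h,uz,vz) & (z \in Z),\\
\mI_r: & (h,u,v) \mapsto (h,ur,v) & (r \in R),\\
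\mW_z: & (h,1,v) \mapsto (h\pi(z),1,vz) & (z \in Z).
\end{array}
\]
The first two are always legal. The move $\mW_z$ is legal only if $u=1$ and
the edge $e_{h,\pi(z)}$ lies in $\ttt_H$. We also allow an {\em idle} move,
which does nothing.

\begin{lemma}\label{lem:list}
For each $u \in F$ there is a finite list of legal moves that takes
$(1,u,1)$ to a final position. If $\nf$ is regular, then such a list can be
computed from $u$.
\end{lemma}

\begin{proof}
The pairs $(z,z)$ and $(r,1)$, for $z \in Z$ and $r \in R$, generate the
fiber product $\{(u',v') \mid \pi(u')=\pi(v')\}$ as a
monoid~\cite{Mihailova}. Let $y \in F$ be the letter by letter lift of
$y_{\pi(u)}$ to the basis. Writing $(u^{-1},y^{-1})$ as a product of these
generators gives moves $\mS_z$ and $\mI_r$ that take $(1,u,1)$ to
$(1,1,y^{-1})$. Now apply $\mW_z$ for the letters $z$ of $y$, from left to
right. These moves are legal because $\nf$ is prefix-closed, and they end
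at $(\pi(u),1,1)$. To compute a list, search through the lifts $y$ of words
in $\nf$ and the products of the generators until some product equals
$(u^{-1},y^{-1})$ in $F \times F$.
\end{proof}

A flow function has no initial state that can be trusted, because it must
work from every edge. For this reason the next lemma places no condition on
the starting point.

\begin{lemma}\label{lem:control}
Suppose that $\nf$ is regular. There are an integer $N \ge 1$ and a rule
that assigns to each position $(h,u,v)$ and each $(i,j) \in \Z^2$ a legal
move and a vector $\eta \in \Z^2$, with the following properties.
\begin{enumerate}
\item The move and $\eta$ depend only on the finite data consisting of
$\last(y_h)$, the set $\{a \in A \mid y_ha \in \nf\}$, $\last(u)$,
$\last(v)$, the residue of $i$ modulo $N$, and the truth values of
$i \ge 0$, $i \ge N$, $j \ge 0$ and $j \ge 1$.
\item From any position and any $(i,j)$, repeatedly making the move and
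adding $\eta$ to $(i,j)$ leads to a final position.
\end{enumerate}
\end{lemma}

\begin{proof}
We first use a counter program with additional states at which it inspects
the first four items in~(1), makes one legal move, and branches. These
items determine which moves are legal. At all other states the move is
idle. The program repeats the following five lines forever.
\begin{itemize}
\item[(L1)] While $u \ne 1$, make the move $\mS_z$ with $z=\last(u)^{-1}$.
\item[(L2)] While $u=1$ and $h \ne 1$, make a move $\mW_z$ with
$\pi(z)=\last(y_h)^{-1}$.
\item[(L3)] Put $\ew$ in counter $1$. While $v \ne 1$, make the move
$\mS_z$ with $z=\last(v)^{-1}$ and append $z$ to the word in counter $1$.
\item[(L4)] Replace the word in counter $1$ by the list of moves that
Lemma~\ref{lem:list} computes for it.
\item[(L5)] While the list in counter $1$ is nonempty, remove its first
move, and make that move if it is legal.
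\end{itemize}
The subprograms are universally halting, and each complete pass through one
of the four loops shortens $u$, $y_h$, $v$ or the list, respectively. So
from any state, counter values and position, the program arrives at the
start of (L1). From there, (L1) and (L2) produce a position $(1,1,v)$, and
(L3) produces a position $(1,u,1)$ with $u$ recorded in counter $1$. Then
(L4) and (L5) produce a final position.

Next we reduce to two counters $n$ and $n'$ by Minsky's
method~\cite{Minsky}. The old counters are stored as the exponents of
distinct primes in $n+1$, so that every $n \in \N$ encodes some values for
them. For the counter with prime $p$, adding $1$ means replacing $n$ by
$pn+p-1$. That counter is positive exactly when $n \equiv -1 \pmod p$, and
then subtracting $1$ means replacing $n$ by $\lfloor n/p \rfloor$. Each
operation is done by clearing $n'$, emptying $n$ into $n'$ while counting
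modulo $p$ in the state, and emptying $n'$ back into $n$ at the appropriate
rate, with a final addition of $p-1$ in the first case. Such a block
terminates from any configuration, and is correct when run from its
beginning. Hence the new program also reaches a final position from any
configuration.

Number its states $0,\ldots,N-1$, and represent the state $q$ and the
counters $n,n'$ by $(i,j)=(Nn+q,n')$. This defines the rule for
$i,j \ge 0$. If $i<0$, make the idle move with $\eta=(1,0)$. If $i \ge 0$
and $j<0$, make the idle move with $\eta=(0,1)$.
\end{proof}

\subsection{The flow function}

\begin{theorem}\label{thm:flow}
If $H$ is an infinite finitely presented group with regular prefix-closed
normal forms, then $H \times F_2 \times F_2 \times \Z^3$ is autostackable.
\end{theorem}

\begin{proof}
Since $|A| \ge 2$, the group $F$ embeds in $F_2$ with finite index. By
Section~\ref{subsec:closure} it suffices to treat
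$P:=H \times F \times F \times \Z^3$. Let $s,t_1,t_2$ be a basis of $\Z^3$.
For $w \in F$ and $\sigma \in \{1,2\}$, let $w_\sigma$ be the copy of $w$ in
the $\sigma$-th factor $F$, and let $\hat w_\sigma:=\pi(w)w_\sigma$. Both
$w \mapsto w_\sigma$ and $w \mapsto \hat w_\sigma$ are homomorphisms. We use
the generating set
\[
A \cup \{z_\sigma,\hat z_\sigma \mid z \in Z,\ \sigma=1,2\} \cup
\{s^{\pm1},t_1^{\pm1},t_2^{\pm1}\},
\]
and we also write $w_\sigma$ and $\hat w_\sigma$ for the words that spell
these elements letter by letter.

\step{Step 1: Normal forms.}

The {\em level} of $g \in P$ is its $s$-coordinate $\ell$. Set
$(\sigma,\sigma'):=(1,2)$ if $\ell \le 0$, and $(\sigma,\sigma'):=(2,1)$ if
$\ell \ge 1$. Then $g$ is represented by a unique word
\[
n_g=y_h\ s^\ell\ \hat u_\sigma\ v_{\sigma'}\ t_1^i\ t_2^j
\qquad (h \in H,\ u,v \in F,\ i,j \in \Z).
\]
These words form a regular prefix-closed language; let $\ttt$ be its
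maximal tree. We call the six displayed subwords the {\em blocks} of $n_g$,
the triple $(h,u,v)$ the position of $g$, and $(i,j)$ its {\em memory}. The
{\em tail length} $\tl(g)$ is the total length of the last five blocks.

The letters $z_\sigma$ and $\hat z_{\sigma'}$ are {\em foreign} at $g$. Every
other letter is {\em native} at $g$ and belongs to exactly one block. Native
letters of different blocks commute, except possibly for a letter of $A$
and a letter $\hat z_\sigma$. An edge is {\em crossing} if it joins level
$0$ to level $1$, in either direction. A crossing edge is {\em long} if the
position of its initial vertex is not final. Long edges and edges with
foreign labels are not in $\ttt$. Since $H$ is normal in $P$, we have:
\begin{itemize}
\item[($\dagger$)] If $x$ is native at $g$ and $e_{g,x}$ is not long, then
$n_{gx}$ differs from $n_g$ only in the block to which $x$ belongs.
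\end{itemize}

\step{Step 2: The stacking map.}

Let $e=e_{g,x}$, with $n_g$ written as above. If $e$ lies in $\ttt$, put
$\phi(n_g,x):=x$. Otherwise let $w:=\last(n_g)$, and define $\phi(n_g,x)$ by
the following five rules.
\begin{itemize}
\item[(R1)] If $x$ is foreign, take $\pi(z)^{-1}\hat z_\sigma$ when
$x=z_\sigma$, and $\pi(z)z_{\sigma'}$ when $x=\hat z_{\sigma'}$.
\item[(R2)] If $x \in A$ and $\tl(g)=0$, take $\hat z_1\,s\,z_1^{-1}s^{-1}$,
where $z$ is the basis element with $\pi(z)=x$.
\item[(R3)] If $x \in A$ and $w=\hat z_\sigma$, take
$w^{-1}\pi(z)\,x\,\pi(z)^{-1}w$.
\item[(R4)] If $e$ is long, apply the rule of Lemma~\ref{lem:control} to the
position and memory of $g$, obtaining a move and a vector
$\eta=(\eta_1,\eta_2)$. Take $\alpha\,\gamma\,x\,\gamma^{-1}\beta^{-1}$,
where $\gamma:=t_1^{\eta_1}t_2^{\eta_2}$ and $\alpha,\beta$ are given by
\[
\begin{array}{c|cccc}
\text{move} & \text{idle} & \mS_z & \mI_r & \mW_z\\ \hline
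\alpha & \ew & \hat z_\sigma z_{\sigma'} & \hat r_\sigma &
  \pi(z)z_{\sigma'}\\
\beta & \ew & \hat z_{\sigma'}z_\sigma & r_\sigma & \hat z_{\sigma'}
\end{array}
\]
\item[(R5)] In all other cases take $w^{-1}xw$.
\end{itemize}
Let $\Phi(e)$ be the path from $g$ with label $\phi(n_g,x)$.

In (R1)--(R3) the chosen word visibly equals $x$ in $P$. In (R4) this holds
because $\alpha$ and $\beta$ are equal in $P$ and $x$ is central. In (R5)
some block of $n_g$ after the block of $x$ is nonempty: otherwise either
(R2) would apply, or $n_gx$ would freely reduce to a normal form and $e$
would lie in $\ttt$. So $w$ belongs to a later block than $x$, and as (R3)
does not apply, $w$ commutes with $x$. Thus (F1) holds. Property (F2d) holds
by definition, and $\phi$ takes only finitely many values.

\step{Step 3: Stackable.}

We verify (F2r). Call an edge $e_{g,x}$ with native label {\em easy} in
either of two situations: $x \notin A$ and the edge is not long; or
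$x \in A$, $u=1$ and $e_{h,x}$ lies in $\ttt_H$. For a long edge $e$, let
$\delta(e)$ be the number of steps that the rule of Lemma~\ref{lem:control}
takes to reach a final position from the position and memory of the initial
vertex. Define
\[
\psi(e_{g,x}):=\begin{cases}
(0,\tl(g)) & \text{if the edge is easy,}\\
(1,\delta(e_{g,x})) & \text{if the edge is long,}\\
(2,\tl(g)) & \text{if $x \in A$ and the edge is not easy,}\\
(3,0) & \text{if $x$ is foreign at $g$.}
\end{cases}
\]
Order $\N^2$ lexicographically. It suffices to show that if $e=e_{g,x}$ is
not in $\ttt$, then every edge $e'$ of $\Phi(e)$ outside $\ttt$ satisfies
$\psi(e')<\psi(e)$. Note first that in (R3) and (R5) the word $n_{gx}$ ends
in $w$, by ($\dagger$). So for these two rules the first and last edges of
$\Phi(e)$ lie in $\ttt$, and $\tl(gw^{-1})=\tl(g)-1$.

\smallskip\noindent{\em Case 1: $e$ is easy.}
Rule (R2) does not apply, since an easy edge with $x \in A$ and $\tl(g)=0$
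lies in $\ttt$. Rule (R3) does not apply, since it requires $x \in A$ and
$u \ne 1$. So (R5) applies, and we claim that $e'=e_{gw^{-1},x}$ is easy. If
$x \in A$, then the position of $gw^{-1}$ has the same $h$, and again
$u=1$. If $x \notin A$, then $w \ne s^{\pm1}$, so $gw^{-1}$ has the same
level as $g$ and $x$ is native there. If moreover $e$ is crossing, then the
position of $g$ is final, and so is that of $gw^{-1}$. This proves the
claim, and $\psi(e')=(0,\tl(g)-1)<\psi(e)$.

\smallskip\noindent{\em Case 2: $e$ is long.}
The edges labeled by $\alpha\gamma$ stay at the level of $g$ and have native
labels. The only possible label from $A$ is the first letter of $\alpha$ for
a move $\mW_z$, and that edge is easy because the move is legal. After the
crossing edge the roles of $\sigma$ and $\sigma'$ are exchanged, so the
letters of $\gamma^{-1}\beta^{-1}$ are native there, and none is in $A$.
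Thus all edges of $\Phi(e)$ other than the crossing edge $e'$ are easy.

The initial vertex $g\alpha\gamma$ of $e'$ has memory $(i,j)+\eta$. In the
four columns of the table its position is, respectively, $(h,u,v)$,
$(h,uz,vz)$, $(h,ur,v)$ and $(h\pi(z),1,vz)$. This is one step of the rule
of Lemma~\ref{lem:control}. Hence $e'$ is either easy, or long with
$\delta(e')=\delta(e)-1$.

\smallskip\noindent{\em Case 3: $x \in A$ and $e$ is not easy.}
Under (R2) the path $\Phi(e)$ visits the vertices with normal forms $y_h$,
$y_h\hat z_1$, $y_{hx}sz_1$, $y_{hx}s$ and $y_{hx}$. Its second edge is long
and the other three lie in $\ttt$. Under (R3) and (R5), the edges other
than the first and last have labels in $A$, and by ($\dagger$) their initial
vertices have tail length $\tl(g)-1$. In each case $\psi$ decreases.

\smallskip\noindent{\em Case 4: $x$ is foreign.}
Both edges of $\Phi(e)$ have native labels, so $\psi$ decreases.

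\step{Step 4: Autostackable.}

For a fixed letter $x$, the word $\phi(n_g,x)$ is determined by the
following information: whether $n_gx$ is a normal form, the letter
$\last(n_g)$, which of $\ell<0$, $\ell=0$, $\ell=1$, $\ell>1$ holds, and the
data in Lemma~\ref{lem:control}(1). In any one normal form the six blocks
use disjoint alphabets, and $\nf$ is regular. So each of the finitely many
possibilities for this information defines a regular set of words $n_g$. By
Section~\ref{subsec:language}, the graph of $\phi$ is synchronously regular.
\end{proof}

\begin{remark}\label{rem:stackable}
Suppose that $\nf$ is not assumed to be regular. Lines (L1)--(L3) and
Lemma~\ref{lem:list} still show that every position can be taken to a final
one by legal moves. In (R4) use $\eta=0$ and the first move of a shortest
such list, and let $\delta$ be its length. Steps 1--3 then show that
$H \times F_2 \times F_2 \times \Z^3$ is stackable for every infinite
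finitely presented group $H$.
\end{remark}


\section{Homology and finiteness properties}\label{sec:homology}

We now set
\[
U:=U_0 \times F_2 \times F_2 \times \Z^3,
\]
a right-angled Artin group on fourteen generators. To obtain an acyclic
version we use the group
\[
J:=\Big\langle x,y \ \Big|\ x\prod_{i=1}^{100}[x^i,y^i],\ \
y\prod_{i=101}^{200}[x^i,y^i] \Big\rangle,
\]
where $[g,h]=ghg^{-1}h^{-1}$. In the cyclically reduced relators and their
inverses, no pair of consecutive maximal powers of generators occurs twice.
So pieces have length at most $600$, while the relators have length greater
than $20000$, and the presentation satisfies $C'(1/6)$. Its matrix of
exponent sums is the identity. By small cancellation theory~\cite{LS,Gromov},
$J$ is a nontrivial torsion-free hyperbolic group whose presentation complex
is aspherical, and this complex is acyclic. Being perfect, $J$ is not
cyclic, and so it contains a quasiconvex copy of $F_2$~\cite{Gromov}. The
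infinite cyclic subgroup $\langle x \rangle$ is also quasiconvex.

Let $V_0$ be the graph product over $\Lambda$ with every vertex group equal
to $J$, and let
\[
V:=V_0 \times J^5.
\]
In parallel with~\eqref{eq:split},
$V_0=J^3 *_{J^2} J^4 *_{J^2} (J^2 \times (J*J))$. Hence $V_0$ and $V$ have
finite classifying spaces, and they are acyclic by the K\"unneth formula and
the Mayer--Vietoris sequence. We view $U_0$ as the subgroup of $V_0$
generated by the copies $x_o$ of $x$ at the vertices $o$ of $\Lambda$.

\begin{lemma}\label{lem:transversal}
The subgroup $U_0$ has a regular prefix-closed right transversal in $V_0$.
\end{lemma}

\begin{proof}
Let $T$ be a regular prefix-closed right transversal for
$\langle x \rangle$ in $J$ over $\{x^{\pm1},y^{\pm1}\}$, given by
Lemma~\ref{lem:enlarge}. No word of $T$ begins with $x^{\pm1}$, and $x^\Z T$
is a regular prefix-closed set of normal forms for $J$. Let $\nf_0$ be the
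resulting set of normal forms for $V_0$ from Section~\ref{subsec:closure}.

A reduced syllable expression in a graph product is unique up to
interchanging neighboring syllables from adjacent vertices~\cite{Green}.
Call a syllable {\em initial} if such interchanges bring it to the front,
and call an element {\em minimal} if all of its initial syllables are
represented by words of $T$. The normal forms of the minimal elements are
the words of $\nf_0$ with no prefix $wx_o^{\pm1}$ in which every letter of
$w$ comes from a vertex adjacent to $o$. They form a regular prefix-closed
language. It remains to see that each right coset of $U_0$ has exactly one
minimal element.

In a given coset choose an element with the fewest syllables. None of its
initial syllables is a power of $x$, and they lie at distinct, pairwise
adjacent vertices. Multiplying on the left by suitable powers of the
corresponding $x_o$ gives a minimal element.

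Now let $g$ be minimal and $1 \ne u \in U_0$. In the product of reduced
expressions for $u$ and $g$, some syllables of $u$ may merge with initial
syllables of $g$. The latter are not powers of $x$, so no merged syllable is
trivial, and the expression obtained after merging is reduced. The first
syllable of $u$ gives an initial syllable $x^it$ of $ug$ with $i \ne 0$ and
$t \in T$. So $ug$ is not minimal.
\end{proof}

\begin{theorem}\label{thm:main}
For the right-angled Artin group $U$ and the acyclic group $V$ above, the
following are equivalent for every group $G$.
\begin{enumerate}
\item $G$ is finitely presented and has solvable word problem.
\item $G \times U$ is autostackable.
\item $G \times V$ is autostackable.
\end{enumerate}
\end{theorem}

\begin{proof}
Autostackable groups are finitely presented and have solvable word
problem~\cite{BHH}, and both properties pass to retracts. So each of (2)
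and (3) implies (1).

Assume (1). By Theorem~\ref{thm:nf}, the infinite finitely presented group
$G \times U_0$ has regular prefix-closed normal forms, and
Theorem~\ref{thm:flow} gives (2). Concatenating these normal forms with the
transversal of Lemma~\ref{lem:transversal} gives regular prefix-closed
normal forms for $G \times V_0$. By Theorem~\ref{thm:flow} again,
$G \times V_0 \times F_2 \times F_2 \times \Z^3$ is autostackable. Five
applications of Lemma~\ref{lem:enlarge} replace the two factors $F_2$ and
the three factors $\Z$ by copies of $J$, which gives (3).
\end{proof}

\begin{corollary}\label{cor:homology}
Every finitely presented group with solvable word problem is a direct
factor of an autostackable group that has the same integral homology and
satisfies the same conditions $F_n$ and $FP_n$. In particular, for each
$n \ge 2$ there is an autostackable group of type $F_n$ that is not of type
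$FP_{n+1}$.
\end{corollary}

\begin{proof}
Since $V$ is acyclic, the projection $G \times V \to G$ induces an
isomorphism on integral homology. The conditions $F_n$ and $FP_n$ pass to
retracts~\cite{Alonso} and to direct products, and $V$ satisfies all of
them. For the last statement, let $G$ be the kernel of the homomorphism
$(F_2)^{n+1} \to \Z$ that sends every standard generator to $1$. This group
has type $F_n$ but not $FP_{n+1}$~\cite{Bieri}, and it inherits a solution
of the word problem from $(F_2)^{n+1}$.
\end{proof}

\begin{corollary}\label{cor:embed}
A finitely generated group embeds in an autostackable group if and only if
it has solvable word problem. A group is a direct factor of an autostackable
group if and only if it is finitely presented and has solvable word problem.
Autostackability does not pass to direct factors.
\end{corollary}

\begin{proof}
Clapham~\cite{Clapham} showed that a finitely generated group with solvable
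word problem embeds in a finitely presented one with solvable word problem.
Together with Theorem~\ref{thm:main} this gives the first two statements.
For the third, take the product of $U$ with Bodart's finitely presented
group that has solvable word problem and is not
autostackable~\cite{Bodart}.
\end{proof}

\begin{corollary}\label{cor:dehn}
Up to the usual equivalence, the Dehn functions of autostackable groups are
exactly the Dehn functions of finitely presented groups with solvable word
problem. No single computable function bounds all of them.
\end{corollary}

\begin{proof}
Let $G$ be finitely presented with solvable word problem, and let
$\delta_G$ be its Dehn function. If $G$ is hyperbolic, then it is shortlex
automatic and so autostackable~\cite{BHH}. Otherwise
$n^2 \preceq \delta_G$, by Gromov's gap theorem (see~\cite{Bridson}). Since
$G$ is a retract of $G \times U$ and $\delta_U$ is quadratic,
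\[
\delta_G \preceq \delta_{G \times U} \preceq \delta_G+\delta_U+n^2
\preceq \delta_G.
\]
The last statement follows because finitely presented groups with solvable
word problem have Dehn functions exceeding any given computable
function~\cite{KMS}.
\end{proof}

\begin{remark}
Applying Remark~\ref{rem:stackable} to $H=G \times U_0$ shows that
$G \times U$ is stackable if and only if $G$ is finitely presented. By
Bodart's example, the factor $U$ in Theorem~\ref{thm:main} cannot be
omitted. We do not know how small it can be made; for instance, we do not
know whether $F_2 \times F_2$ would suffice.
\end{remark}


\end{document}
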